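\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\tin}{\theta^{\mathrm{in}}}
\newcommand{\ttop}{\theta^{\mathrm{pr}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\End}{End}

\title[Standard conic bundles over threefolds]{Standard conic bundles over threefolds in arbitrary characteristic}
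\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove Sarkisov's theorem on standard models of conic bundles, with no resolution hypothesis, over regular bases of dimension at most three. The ground field may be imperfect or of characteristic $2$, and the base may be an arithmetic threefold. The main point is to resolve wild ramification, which we do using weighted blow-ups and iterated root stacks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Most of what is known about the birational geometry of conic bundles, beginning with the examples of Artin and Mumford \cite{AM}, is proved on models whose degenerations are under control. Such models are supplied by a theorem of Sarkisov \cite{Sar}. Given a conic bundle $\pi\colon V\to S$ over an algebraically closed field of characteristic $0$, it provides a commutative square
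\[
\begin{tikzcd}
\widetilde V \arrow[d,"\widetilde\pi"] \arrow[r,dashed] & V\arrow[d,"\pi"]\\
\widetilde S \arrow[r] & S
\end{tikzcd}
\]
with birational horizontal arrows, in which
\begin{itemize}
\item $\widetilde S$ and $\widetilde V$ are regular,
\item $\widetilde\pi$ is flat and its fibers are plane conics,
\item the preimage of every prime divisor is a prime divisor, and
\item the non-smooth fibers lie over a simple normal crossing divisor.
\end{itemize}
Oesinghaus \cite{Oes} extended this to perfect fields of characteristic different from $2$. He assumes embedded resolution for divisors on $S$ and desingularization of Deligne--Mumford stacks of dimension $\dim S$. Analogous results for Brauer--Severi and quadric surface bundles are in \cite{KT,Lev}. All of these concern tame ramification. Conic bundles in characteristic $2$ have been studied in \cite{ABBB,Tan,AA}.

In Theorem \ref{thm_main} we construct the square, unconditionally, whenever $S$ is regular of dimension at most $3$ and of finite type over an arbitrary field or over a Dedekind domain of characteristic $0$, such as $\bZ$. When $2$ is invertible, the last step of our proof also gives the theorem of \cite{Oes} in every dimension, without a ground field and without the hypothesis on stacks. We do not settle the case of residue characteristic $2$ in dimension $4$ or more.

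The new phenomenon is wild ramification. In characteristic $2$, the equation
\[
U_0^2+x^nU_1U_2+yU_1^2+zU_2^2=0
\]
defines a standard conic bundle with discriminant $x^{2n}$, and every geometric fiber over $x=0$ is a double line. The regularity of the total space reflects the fact that $dy\wedge dz$ has no zeros on the divisor $x=0$. In general every wild divisor carries such a $2$-form. We first remove the zeros of these forms by weighted blow-ups. We then return to a root stack over a regular scheme, make the underlying quadratic lattice locally free, and descend.

The conductor and the $2$-form used here are elementary counterparts of Kato's Swan conductor and refined Swan conductor, and the notion of a clean model is due to him \cite{Kat1,Kat2}. Related resolution problems on threefolds were treated by Cossart \cite{Cos}, Panazzolo \cite{Pan} and Posva \cite{Pos}. Our slopes adapt Hironaka's characteristic polygons (see \cite{CJS}). We present weighted blow-ups by torus actions, following \cite{Wlo,AQS}, and the return to a root stack is a form of destackification \cite{Ber}. The use of root stacks and twisted sheaves in the tame locus comes from \cite{KT,Oes}.

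\section{Preliminaries}

Schemes are separated and Noetherian. Differentials are absolute K\"ahler differentials.

\subsection{Conic bundles}

\begin{definition}
A \emph{conic bundle} over an integral scheme $S$ is a flat projective morphism $V\to S$ whose fibers are plane conics and whose generic fiber is smooth. It is \emph{standard} if $S$ and $V$ are regular and the preimage of every prime divisor is integral. Its \emph{discriminant locus} is the set of points with non-smooth fiber.
\end{definition}

Fix a regular integral scheme $S$ with function field $K$, and a quadratic form $q$ on a three-dimensional $K$-vector space $W$ defining a smooth conic. For a basis $e_0,e_1,e_2$ put $a_i=q(e_i)$ and $b_{ij}=q(e_i+e_j)-a_i-a_j$. A ternary form defines a smooth conic if and only if
\[
\Delta=4a_0a_1a_2+b_{01}b_{02}b_{12}-a_0b_{12}^2-a_1b_{02}^2-a_2b_{01}^2
\]
is invertible. In characteristic $2$, a form with all $b_{ij}=0$ is called \emph{quasilinear}. Its \emph{Jacobian form} is
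\begin{equation}\label{eq_theta}
\theta=a_0\,da_1\wedge da_2+a_1\,da_2\wedge da_0+a_2\,da_0\wedge da_1
=a_0^3\,d\frac{a_1}{a_0}\wedge d\frac{a_2}{a_0}.
\end{equation}
A change of basis multiplies both $\Delta$ and $\theta$ by the square of the determinant. Over a field, a quasilinear form is anisotropic if and only if $\theta\ne0$, and an anisotropic ternary form is either smooth or quasilinear.

\subsection{Minimal lattices}

Let $w$ be a discrete valuation of $K$ with rational values. Choose a Gauss extension of $w$ to $L=K(u_1,\dots,u_r)$, with rational values on the $u_i$, such that $w(K^\times)\subset 2w(L^\times)$. A lattice in $W_L$ over the valuation ring is \emph{integral} if $q$ is integral on it. It is \emph{minimal} if, in addition, the reduction of $q$ is smooth or anisotropic.

\begin{lemma}\label{lem_min}
There is a minimal lattice spanned by monomial multiples of vectors of $W$. An integral lattice is minimal if and only if $w(\Delta)$ is as small as possible. This least value $\delta(w)$ depends only on $w|_K$ and lies in $w(K^\times)$. A minimal lattice with anisotropic reduction is the only minimal lattice.
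\end{lemma}

\begin{proof}
Suppose $q$ is isotropic over the completion $K_w$. Then it becomes $U_0U_1+cU_2^2$ there. Approximating this basis and rescaling it by monomials gives smooth reduction, and no reduction is anisotropic.

Otherwise $\frac12w\circ q$ is a norm on $W_{K_w}$, by Hensel's lemma. It has an orthogonal basis in $W$. Rescale this basis by monomials so that the $a_i$ are units. The reduction is anisotropic, since the leading terms in $u$ of a zero would contradict orthogonality. The lattice so obtained therefore consists of all vectors on which $q$ is integral. Its discriminant has value $w(\Delta/a_0a_1a_2)$, computed in the orthogonal basis. All the assertions follow.
\end{proof}

We call $w$ \emph{wild} if $\delta(w)>0$, and \emph{tame} otherwise. In the wild case the residue characteristic is $2$ and the reduction is quasilinear and anisotropic.

\subsection{Orbifolds and weighted blow-ups}

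Until the end of Section \ref{sec_clean} we make the following assumption.

\begin{assumption}\label{ass}
The scheme $S$ is excellent of dimension at most $3$. Each reduced irreducible component of the locus $2=0$ is of finite type over a field or has finite Frobenius.
\end{assumption}

Fix a basis of $W$ and a divisor $Z\subset S$ containing the poles of the coefficients of $q$ and the zeros of $\Delta$. By an \emph{orbifold} we mean a stack $\cX=[B/T]$ over $S$ with a simple normal crossing divisor $D$, its \emph{boundary}, such that:
\begin{itemize}
\item $B$ is regular, integral and of finite type over $S$, and $T$ is a split torus acting with finite stabilizers;
\item $B$ is affine over the coarse space $X$, and $X\to S$ is projective;
\item $\cX\setminus D$ maps isomorphically to a dense open subset of $S\setminus Z$;
\item elements of $K^\times$ have even order along every component of $D$.
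\end{itemize}
The basic example is the iterated square root stack of a log resolution of $Z$. Locally $B$ is then given by $x_j=u_j\tilde x_j^{\,2}$, where the $x_j$ define the boundary components and the $u_j$ are invertible variables.

For a point $P$, the ring $R_P=\cO_{X,P}\otimes\cO_B$ is graded by the characters of $T$. It has a unique maximal homogeneous ideal. The quotient $\kappa=\kappa(P)$ is a Laurent polynomial ring over the residue field $k(P)$ of $X$. The ideal is generated by a homogeneous regular sequence $p_1,\dots,p_n$, with $n\le3$, which includes equations of the boundary components through $P$. We call the $p_i$ \emph{parameters}, and those not defining boundary components \emph{ordinary}.

\emph{All elements, ideals, modules and changes of variables are taken to be homogeneous.} With this convention $R_P$ behaves as a regular local ring of dimension $n$ with residue field $\kappa$, and we speak of it in this way. Different presentations of $\cX$ differ locally by torus factors, which affects nothing below.

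A weight $w\in\bQ_{\ge0}^n$ defines a monomial valuation, which is a Gauss extension of its restriction to $K$. For integral $w$, the \emph{weighted blow-up} is obtained from
\begin{equation}\label{eq_rees}
\Spec R_P[s,p_1/s^{w_1},\dots,p_n/s^{w_n}]
\end{equation}
by removing the common zeros of the $p_i/s^{w_i}$ with $w_i>0$ and dividing by $T\times\mathbb G_m$. It depends only on the valuation. Hence it globalizes when the valuation is monomial at every point of its center. If the center lies in $D$ and $w$ is even on $K^\times$, the result is an orbifold. We write $E=\{s=0\}$ for the exceptional divisor and keep the names $p_i$ for the new variables.

\subsection{The conductor and the Jacobian form}

A \emph{lattice on $\cX$} is an equivariant reflexive subsheaf $\cE$ of $W\otimes_K K(B)$ which is spanned by the fixed basis outside $D$ and is minimal along each component of $D$. Lattices exist by Lemma \ref{lem_min}, and they are locally free in codimension $2$. After trivializing $\det\cE$ near $P$, the discriminant $\Delta$ is a unit times $\prod x_j^{\delta_j}$. Here $x_j$ defines the component $D_j$ on $B$, and $\delta_j=\delta(\operatorname{ord}_{D_j})$.

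Let $A$ be the local ring of an intersection of boundary components, one of which is wild. By Assumption \ref{ass}, $\Omega^1_A$ is free. It has a basis consisting of the differentials of the parameters and of certain units. The \emph{coefficients} of a $2$-form are taken in the induced basis of $\Omega_A^2$. Expanding them in the parameters gives the \emph{terms} of the form. The \emph{order} of a term is the order of its coefficient. Its \emph{multidegree} and its \emph{weight} count $dp_i$ in the same way as $p_i$. For example, $yz^2\,dz\wedge du$ has order $3$, $y$-degree $1$ and $z$-degree $3$. We write $\lambda(\theta)$ for the least $\lambda$-weight of a term of $\theta$. For positive $\lambda$, the terms of that weight make up the \emph{initial form}, a $2$-form on a polynomial ring over $\kappa$.

On a wild component $D_i$, the reduction of $q$ has a Jacobian form $\theta_i\ne0$. It is defined outside codimension $2$ in $D_i$, hence everywhere. The forms of two wild components have the same pull-back to their intersection, because $\cE$ is free at its generic points. A \emph{wild point} is a point of a wild component. At a wild point $P$ we obtain a form $\theta_P$ on the \emph{stratum} of $P$, the intersection of all boundary components through $P$.

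\begin{lemma}\label{lem_closed}
Locally, $\theta_i$ is a unit times a closed form.
\end{lemma}

\begin{proof}
At the generic point of $D_i$, let $m>0$ be the least order of $2$ and the $b_{jk}$. Then $\Delta/x_i^{2m}$ reduces to a nontrivial combination of $a_0,a_1,a_2,a_0a_1a_2$ with square coefficients. This combination is nonzero by anisotropy, so $\delta_i=2m$. By \eqref{eq_theta}, the quotient of $\theta_i$ by this combination is closed. As all $\delta_j$ are even, the combination is locally a unit times a square.
\end{proof}

For a weight $w$ on the parameters at a point, put $\gamma(w)=w(\Delta)-\delta(w)$.

\begin{lemma}\label{lem_gamma}
The function $\gamma$ is the minimum of finitely many linear forms with nonnegative integer coefficients. If $D_1=\{p_1=0\}$ is wild and $\lambda$ is a weight on the other parameters, then
\begin{equation}\label{eq_slope}
\gamma(1,t\lambda)=t\,\lambda(\theta_1)\qquad\text{for small }t\ge0.
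\end{equation}
\end{lemma}

\begin{proof}
Let $w,w'$ be even integral weights. Localize $R_P[s,s',p_i/s^{w_i}s'^{w'_i}]$ at $(s,s')$. This gives a regular local ring of dimension $2$. The reflexive lattice which is minimal along $s$ and $s'$, and is spanned by the fixed basis elsewhere, is free. Evaluating its discriminant at the order valuation gives $\delta(w+w')\le\delta(w)+\delta(w')$. Thus $\delta$ is convex. In particular $\gamma\ge0$, since $\gamma$ vanishes on the coordinate rays.

Call a basis $e$ \emph{reduced at $w$} if $w(2)>0$, $2w(b_{ij})>w(a_ia_j)$ for $i\ne j$, and the initial forms of the $a_i$ are linearly independent over the squares. Then $\delta(w)=w(\Delta(e)/a_0a_1a_2)$. A wild $w$ has a reduced basis by Lemma \ref{lem_min}. Given a weight $\lambda$, we can choose the basis to be reduced also at $w+t\lambda$ for small $t>0$. Indeed, the quasilinear form given by the initial forms stays anisotropic over the $\lambda$-adic completion, which is a separable extension by excellence. So it has an orthogonal basis for $\lambda$, and we lift that basis.

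Iterating in the successive graded rings, we find a basis that is reduced at $w$ and on an open cone with $w$ in its closure. We may take the cone so small that $\Delta(e)$ and the $a_i$ have fixed leading monomials on it. Hence $\delta$ agrees at $w$ and on this cone with an integral linear form $l$. By convexity $l\le\delta$ everywhere, so $w\mapsto w(\Delta)-l(w)$ has nonnegative coefficients. At tame weights we can take $l=0$. Dickson's lemma now gives the first assertion.

For the second, take a basis $e$ of the minimal lattice along $D_1$ which is reduced at $(1,t\lambda)$ for small $t$. The independence of the initial forms gives $\lambda(\theta_1(e))=\lambda(a_0a_1a_2|_{D_1})$. We have $\Delta(e)=c^2\Delta$ and $\theta_1(e)=c^2\theta_1$ with the same $c$, and \eqref{eq_slope} follows.
\end{proof}

We call $\cX$ \emph{linear} if $\delta$ is linear on every cone spanned by boundary components that meet. Equivalently, $\gamma$ vanishes on these cones. By \eqref{eq_slope}, the form $\theta_P$ is then nonzero at every wild point. We call a linear orbifold \emph{clean} if every $\theta_P$ has a term of order $0$.

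\begin{lemma}\label{lem_blowup}
Let $P$ be a wild point of a linear orbifold, and let $v$ be the multidegree of a term of $\theta_P$. Then $\gamma(w)\le\langle v,w\rangle$ for all $w$. Suppose that equality holds for the weight $w$ of a weighted blow-up. Then the following hold over $P$.
\begin{enumerate}
\item The blow-up is linear.
\item If $D_i'$ is the strict transform of a wild component, the form on $D_i'\cap E$ is the initial form of $\theta_i$.
\item If $E$ is wild, its form is weighted homogeneous of weight $\gamma(w)$ and restricts to the forms in \textup{(2)}.
\item If the term has order $0$, the blow-up is clean.
\end{enumerate}
\end{lemma}

\begin{proof}
Concavity and \eqref{eq_slope} give $\gamma(w)\le w(\theta_i)\le\langle v,w\rangle$. Equality holds on the boundary rays. If it holds at $w$, then by concavity it holds on the cone spanned by these rays and $w$. This proves (1).

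The new discriminant is $s^{-\gamma(w)}\Delta$, so the form on $D_i'$ is $s^{-\gamma(w)}\theta_i$. This gives (2), and (3) follows from equivariance. In (4), the coefficient of the corresponding basis form has weight $0$, so it remains a unit. That basis form involves no boundary parameter, so it survives on every stratum.
\end{proof}

\section{Clean orbifolds}\label{sec_clean}

\begin{proposition}\label{prop_clean}
Every orbifold becomes clean after finitely many weighted blow-ups with centers in the boundary.
\end{proposition}

The proof occupies this section. By Lemma \ref{lem_gamma}, $\delta$ is piecewise linear on the cone complex of $D$. Any rational subdivision is refined by a sequence of stellar subdivisions \cite{DP}, and these correspond to weighted blow-ups of strata. We may therefore suppose that $\cX$ is linear. All later blow-ups preserve linearity by Lemma \ref{lem_blowup}.

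\subsection{The invariant}

Let $d=d(P)$ be the order of $\theta=\theta_P$ at a wild point, and suppose $d>0$. We define a \emph{height} $h\in\{d,d+1\}$. If there is one ordinary parameter $z$, let $h$ be the least $z$-degree of a term.

If there are two ordinary parameters $y,z$, write
\[
\theta=\eta_0+dy\wedge\eta_y+dz\wedge\eta_z+f\,dy\wedge dz,
\]
where the $\eta$'s do not involve $dy$ or $dz$. Since $\theta$ is decomposable,
\begin{equation}\label{eq_pl}
f\eta_0=\eta_y\wedge\eta_z.
\end{equation}
Let $o$ be the $(1,1)$-weight of $\theta$. The $(1,1)$-initial form contains terms of order $d$. This is clear unless only $f$ has order $d$, and then \eqref{eq_pl} shows that $\eta_0$ has order at least $d+2$. Let $\ttop$ be the sum of these terms.

We call $P$ \emph{pure} if $\ttop$ is divisible by the $d$-th power of a linear form, its \emph{direction}. Using \eqref{eq_pl} again, we can then choose the parameters so that $\ttop$ has one of the following forms, with $c,\xi,\zeta$ defined over $\kappa$. The table defines $\eps$ and $h$.
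\[
\begin{array}{c|cccc}
\ttop & z^d\zeta & z^d\,dy\wedge\xi & z^d\,dz\wedge\xi & cz^d\,dy\wedge dz\\ \hline
(\eps,h) & (0,d) & (1,d) & (0,d+1) & (1,d+1)
\end{array}
\]
If $P$ is not pure, put $(\eps,h)=(0,d)$, $(1,d)$ or $(1,d+1)$ according as $o=d$, $d+1$ or $d+2$. In all cases $o=\eps+h$. Our invariant is $\iota(P)=(d,h)$, ordered lexicographically.

Let $\Gamma$ be a curve in a wild component, by which we mean the closure of a point of codimension $2$ in $\cX$. Suppose its generic point has order $d>0$. Near $P\in\Gamma$ write $\theta=z^d\theta_0$, where $z$ is an equation of $\Gamma$. Then $d(P)\ge d$. In case of equality, $z$ is an ordinary parameter and $\theta_0(P)\ne0$ on the stratum, and $h(P)=d+1$ exactly when $dz$ divides $\theta_0(P)$. Hence
\begin{equation}\label{eq_semi}
\iota(P)\ge\iota(\Gamma),\quad\text{with equality for almost all }P\in\Gamma.
\end{equation}
If $\cX$ is not clean, the maximum $(d,h)$ of $\iota$ is thus attained on finitely many curves and points. We call these \emph{top}. It suffices to remove them without increasing the maximum.

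\begin{lemma}\label{lem_monic}
Suppose a wild stratum has a chart $\Spec A_0[z]$ with $\dim A_0\le1$, and a coefficient of its form $F$ is monic of degree $d$ in $z$. Then every closed point $Q$ has order at most $d$. If the order is $d$, then $z$ is congruent at $Q$ to an element of $A_0$. If moreover the coefficients of $dz$ have degree less than $d$ in $z$, then $h(Q)=d$.
\end{lemma}

\begin{proof}
The first two assertions follow by reducing modulo a parameter $y'$ of $A_0$, which we take to be $0$ if $\dim A_0=0$. Let $z'=z-\phi$ vanish at $Q$. Write $F\equiv z'^d\omega$ modulo $(y',z'^{d+1})$, with $\omega(Q)\ne0$. The last hypothesis shows that contraction with $\partial/\partial z$ kills $\omega(Q)$. If $h(Q)=d+1$, then $\omega(Q)$ is divisible by a form $dz'+c\,dy'$. This is incompatible with the previous sentence.
\end{proof}

\subsection{The choice of weights}

A \emph{corner} is a point with two boundary parameters $x,y$ and one ordinary parameter $z$. At a top corner we choose the notation so that $x=0$ is wild, let $\theta$ be the form on this component, and put $\eps=0$.

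Let $P$ be a top corner or a pure top point. Its \emph{slope} $\beta$ is the supremum of the numbers $b$ such that $\theta$ has $(1,b)$-weight $\eps+hb$ for some choice of $z$. At a pure point we require the parameters to be as in the table, so that $\beta\ge1$. A finite slope is attained and has denominator at most $h$. By maximality, the initial form $\tin$ in any parameters realizing the slope has a term of $z$-degree less than $h$. At a point that is not pure we put $\beta=1$.

\begin{lemma}\label{lem_finite}
If $P$ lies on no top curve, its slope is finite.
\end{lemma}

\begin{proof}
Suppose $z$ realizes some $b>k$, where $k\ge1$ is an integer. Then the coefficients of the $(1,k)$-initial form generate the ideal $(z^d)$. Hence any two such $z$ generate the same ideal modulo $y^{k+1}$. If the slope is infinite, we obtain a formal parameter $\hat z$ in which all terms have degree at least $h$. The terms of multidegree $(\eps,h)$ make up an initial form, which is closed up to a constant factor by Lemma \ref{lem_closed}. If $h=d$, this forces $d$ to be even.

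The greatest common divisor $g$ of the coefficients is divisible by $\hat z^{h-1}$, and has order at most $d$ along $y=0$. If $h=d$ and this order is $d$, then $\theta/g$ has a term of order $0$ without $d\hat z$, so $\hat z^d$ divides $g$. In every case $g$ is a unit times a positive power of $\hat z$. By excellence, $\hat z$ is therefore associated to an actual parameter $z$. If $z^d$ divides $\theta$, then $z=0$ is a top curve.

Otherwise $h=d$ and $\theta=z^{d-1}\theta'$ with $z\nmid\theta'$. The reflexive hull of $\cE/x\cE$ is free, with Jacobian form $\theta$. Modify it along $z=0$ using an orthogonal basis, and rescale the quasilinear form by a power of $z$, so that the $a_i$ have orders $(0,0,0)$ or $(0,0,1)$ there. The new module is again free. Its Jacobian form is not divisible by $z$, so it is $\theta'$. As $\theta'$ has $(1,1)$-weight at most $2$, some $a_i$ is a unit at $P$. So $\theta'$ is closed up to a unit, by \eqref{eq_theta}. The parity argument above, applied to $\theta'$ with $1$ in place of $d$, gives a contradiction.
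\end{proof}

All remaining blow-ups of this section follow one rule. Let $x=0$ be the chosen wild component. At the generic point of a curve, give $z$ the weight $\lambda=1$. Otherwise give $(y,z)$ the weight $\lambda=(1,\beta)$, and allow only parameters realizing the slope. Put $c=\lambda(\theta)$, and let $t_0$ be the largest $t$ with $\gamma(1,t\lambda)=ct$.

The possible values of $t_0$ are bounded. If $x=0$ is the only wild component, this follows from $\delta\ge0$. If $y=0$ is wild too, then $\gamma(1,M,\beta t_0)=h\beta t_0$ for all $M\ge t_0$, by monotonicity and Lemma \ref{lem_blowup}. So \eqref{eq_slope} bounds $\beta t_0$ by the slope on $y=0$. The values of $t_0$ are also discrete. Indeed, Lemma \ref{lem_gamma} gives $(c-c')t_0\in\bZ$ for one of the finitely many $\lambda$-weights $c'<c$ of monomials.

\emph{We choose the parameters so that $t_0$ is maximal, and blow up with an even integral multiple of $(1,t_0\lambda)$.} Put $\kappa'=\kappa[x^{\pm1}]$. If $E$ is wild, its form on the chart $x\ne0$ is a polynomial form over $\kappa'$:
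\begin{equation}\label{eq_F}
F=\tin+(\text{terms of lower $\lambda$-weight, not all zero}).
\end{equation}
To see that lower terms occur, apply \eqref{eq_slope} at the origin of the chart. It shows that $\lambda(F)$ is the right derivative of $\gamma(1,t\lambda)$ at $t_0$, which is less than $c$. Moreover \eqref{eq_F} remains true after any change of variables that lifts to allowed parameters. The new parameters define the same valuation, and so have the same $t_0$ by maximality.

\subsection{Curves and corners}

Let $\Gamma$ be a top curve, and let $w=(1,t_0)$ be the valuation just chosen at its generic point. We check that $w$ is monomial at each $P\in\Gamma$. Write $\Gamma=\{x=z=0\}$ near $P$. If $w(z)=k<t_0$, then $k$ is an integer. The optimal parameter then has $(1,k)$-initial form $z-ax^k$ up to a unit, with $a$ a rational function on $\Gamma$. The exceptional divisor of the $(2,2k)$-blow-up is wild, and one coefficient of its form is $(z-ax^k)^d$ times a unit at $P$. Hence $a$ is regular at $P$. Replacing $z$ by a lift of $z-ax^k$ increases $k$, and finitely many such replacements give $w(z)=t_0$.

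Now blow up $\Gamma$. The points of $E$ with $x=0$ have order $0$. On every wild stratum in the chart $x\ne0$, the form is the restriction of $\tin$ plus terms of lower $z$-degree. So $\iota\le(d,h)$ there, by Lemma \ref{lem_monic}. A point of order $d$ over the generic point of $\Gamma$ can be moved to $z=0$, and then it has height less than $h$ by \eqref{eq_F}. The fibers of $E\to\Gamma$ are not top, by \eqref{eq_semi}. Thus the number of top curves drops, and we may suppose there are none.

Next blow up a top corner. On $E\cap\{x=0\}$ the form is $\tin$. A point of order $d$ there can be moved to $z=0$, and then it has height less than $h$ by maximality of $\beta$. Elsewhere on $E$ we have $\iota\le(d,h)$ by Lemma \ref{lem_monic}. Every curve in $E$ meets $x=0$, so no top curve appears. There is at most one new top corner, and we may take it to be the origin $y=z=0$.

If $E$ is wild, the slope of the new corner on $E$ is less than $\beta$. Otherwise $F$ would be $\lambda$-homogeneous in $y$ and $z-\psi(y)$ for some $\psi$ of degree less than $\beta$, contrary to \eqref{eq_F}. In this case we continue with $E$ as the chosen wild component. If $E$ is tame, we continue with the other component. From then on the component $y=0$ is tame, so a second tame exceptional divisor ends the process. We may therefore suppose that there are no top corners.

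\subsection{Isolated points}

It remains to treat finitely many top points $P$ with two ordinary parameters. Blow up such a point. As for corners, $\iota<(d,h)$ on $E\cap\{x=0\}$. If $P$ is not pure, the reason is that the coefficients of $\ttop$ have no common root of multiplicity $d$. So no top curves or top corners appear. A top point $Q$ of the chart $x\ne0$ is called a \emph{successor} of $P$, and its data are marked with primes. A point of the chart is \emph{rational} if its residue field is $\kappa'$. It can then be moved to the origin.

\begin{lemma}\label{lem_rat}
We have $\iota\le(d,h)$ on $E$. If $P$ is not pure, its successors are rational. A rational successor has $\eps'\le\eps$, and has $\beta'<\beta$ if $\eps'=\eps$.
\end{lemma}

\begin{proof}
At a rational point $Q$ we have $o(Q)\le o(P)$, strictly if $\beta=1$, by \eqref{eq_F}. This gives $\eps'\le\eps$. If $\eps'=\eps$, then $\beta>1$, and $\beta'<\beta$ follows as for corners.

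For pure $P$ the first assertion is Lemma \ref{lem_monic}. Let $P$ be non-pure. Suppose $Q$ has order $d$ and is not rational. Then one coordinate, say $y$, has a minimal polynomial $\varpi$ of degree $e\ge2$ at $Q$. Let $G\ne0$ be a polynomial of total degree at most $d$ and of order $d$ at $Q$. If $G$ has degree $d-i$ in $z$, then $\varpi^i$ divides its leading coefficient, so $i=0$. Hence all such $G$ are proportional, and $Q=(\varpi,z-\phi(y))$ with $\deg\phi<e$. The coefficient of $(z-\phi)^{d-i}$ in $G$ has degree at most $i(e-1)$ and is divisible by $\varpi^i$. So $G$ is a multiple of $(z-\phi)^d$, which makes $P$ pure. Thus all points of order $d$ are rational, and $o(Q)<o(P)$ gives $\iota(Q)\le(d,h)$.
\end{proof}

By K\"onig's lemma, it suffices to rule out an infinite chain of successors. \emph{Suppose that there is one.} By Lemma \ref{lem_rat} it has infinitely many non-rational steps.

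For pure $P$, let $G$ be the coefficient in $F$ of a basis form occurring in $\ttop$. We normalize $G$ to be monic of degree $d$ in $z$. Its terms have weight at most $d\beta$. Let $F_i$ be the part of $F$ of $z$-degree $h-i$. It has $y$-degree at most $\eps+i\beta$, and $F_i\ne0$ for some $i\ge1$. The only possible negative index is $i=-1$, when $\eps=\beta=1$. For a successor $Q$, let $\varpi(y)$ be the minimal polynomial of $y$ at $Q$ and $e$ its degree. Then $Q$ is rational exactly when $e=1$.

Call a polynomial $\psi\in\kappa'[y]$ of degree $n$ \emph{large} if $n>\beta$ or $n=\beta=1$. If $\psi$ is not large, then $z-\psi$ lifts to an allowed parameter and may replace $z$. If $\psi$ is large, then
\begin{equation}\label{eq_large}
\parbox{0.82\textwidth}{$G(y,\psi)$ has degree $dn$, and the part of $F$ of degree $h-d$ in $z-\psi$ has a coefficient of degree $dn$ in $y$.}
\end{equation}
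For $h=d+1$ that coefficient is $G(y,\psi)$. For $h=d$ it is $G(y,\psi)$ plus contributions from terms containing $dz$. These terms have $(1,n)$-weight less than $\eps+dn$, by the shape of $\ttop$, so they do not affect the degree.

A form is \emph{$m$-thick} with respect to $(y,z)$ if it lies in
\[
(z,y^m)^h\,\Omega^2+(z,y^m)^{h-1}dz\wedge\Omega^1 .
\]
Equivalently, its part of $z$-degree $h-i$ is divisible by $y^{mi}$ for all $i\ge1$. The form $\theta$ is $m$-thick if $\eps=1$ and $m\le\beta$, and also if $\eps=0$ and $m<\beta$. In the first case thickness follows from the $(1,m)$-weight alone, so it survives changing $z$ by a multiple of $y^m$. It also survives such changes whenever $m$ is even, since then $d(y^m)=0$. In these two situations we say that the thickness is \emph{stable}.

\begin{lemma}\label{lem_thick}
Let $P$ be pure, and let $Q$ be a successor with parameters $(\varpi,z')$.
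\begin{enumerate}
\item If $G\in(z',\varpi^m)^d$, we may choose $z$ so that $(z,\varpi^m)=(z',\varpi^m)$. In particular we may suppose $Q=(\varpi,z)$, and then all coefficients of $\tin$ lie in $(z,y^e)^d$.
\item If $F$ is stably $m$-thick with respect to $(\varpi,z')$, we may choose $z$ so that $\varpi^{mi}$ divides $F_i$ for all $i\ge1$. Then $\tin$ is $em$-thick.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $(z',\varpi^m)=(z-\psi,\varpi^m)$ with $n=\deg\psi<em$. If $\psi$ were large, \eqref{eq_large} would give a polynomial of degree $dn<dem$ divisible by $\varpi^{dm}$. So we may take $\psi=0$. The statements on $\tin$ follow by taking leading terms in $y$.
\end{proof}

Call a point \emph{mixed} if $\eps=0$ and the sum of all terms of order $d$ is not divisible by the $d$-th power of a linear form. Call it \emph{low} if it is mixed, or if $\eps=0$ and $\beta<2$.

\begin{lemma}\label{lem_low}
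All points of the chain are pure, and none is low.
\end{lemma}

\begin{proof}
A non-pure point with $\eps=0$ has no successor. The successors of a non-pure point with $\eps=1$ are mixed, because $F$ retains the coefficients of $\ttop$. So it suffices to exclude pure low points.

A pure mixed point has a term of order $d$, not divisible by $z^d$, with $z$-degree $h-i$ and $y$-degree $i+1$ for some $i\ge1$. For $h=d+1$ it is a term of $f\,dy\wedge dz$. For $h=d$, Lemma \ref{lem_closed} shows that $d$ is even and that $\partial_z\eta_y=\partial_y\eta_z$ in order $d-1$. If there were no such term, the order $d$ parts of $\eta_y$ and $\eta_z$ would therefore be divisible by $z^d$. By \eqref{eq_pl} so would that of $f$, and the point would not be mixed. It follows that a mixed point has $\beta\le2$. If $\beta=2$, the term occurs in $\tin$, and Lemma \ref{lem_thick}(1) excludes non-rational successors. Rational successors of low points are low, by Lemma \ref{lem_rat}.

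Now let $P$ be low, with a non-rational successor $Q=(\varpi,z)$. Then $\beta<2$, and all coefficients of $F$ lie in $(z,\varpi)^d$. If $h=d$, comparing degrees gives $F_i=0$ for all $i\ge1$, which is impossible. So $h=d+1$, and the same comparison gives $F=z^d\,dz\wedge\xi+F'$, where $F'$ does not involve $dz$. No nonzero $F_i$ with $i\ge1$ is divisible by $\varpi^i$, so $F'$ has order exactly $d$ at $Q$. As $h(Q)=d+1$, the order $d$ part of $F$ has the form
\[
l^d\,dl\wedge\xi'+f'\,d\varpi\wedge dz ,
\]
where $\xi'\ne0$ and the linear form $l$ involves $\varpi$. Comparing the coefficients of $dz$ shows that $l$ is proportional to $\varpi$ and that $f'$ is a nonzero multiple of $z^d$. In particular $F_{d+1}\ne0$, whence
\begin{equation}\label{eq_low}
\beta\ge 2d/(d+1).
\end{equation}
Moreover $Q$ is \emph{special}: it has $(\eps,h)=(0,d+1)$ and, in its own parameters, a term $y^d\,dy\wedge dz$. A special point is mixed and has slope at most $(d+1)/d$. In case of equality its successors are rational, by Lemma \ref{lem_thick}(1).

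So a chain containing a low point contains a special point, followed by zero or more rational steps, ending at a point $P$ with a non-rational successor. Then
\[
2d/(d+1)\le\beta(P)<(d+1)/d ,
\]
which forces $d\le2$.

Let $d=2$. Then $\beta(P)=4/3$. Either $P$ is the special point, or it immediately follows a special point of slope $3/2$. In both cases $P$ is special. By Lemma \ref{lem_thick}(1), $\tin$ has no term in $y^3dy$. So along $z=0$ the forms $f$ and $\eta_0$ have orders $2$ and $4$, while $\eta_y$ and $\eta_z$ have orders at least $4$ and $3$. This contradicts \eqref{eq_pl}.

Let $d=1$. We show that special points do not exist. At such a point $o=2$, so some $a_i$ is a unit, and $\theta$ is a unit times $da\wedge db$. The quasilinear form is isotropic at the point. So we may take $b\in\fm$, and either $a\in\fm$ or $da\ne0$ in $\Omega^1_\kappa$. In the second case $b\in\fm^2$, so $\ttop$ is a multiple of $da\wedge(y\,dz+z\,dy)$ and the point is not pure. In the first case $a$ and $b$ have nonzero proportional linear parts. Taking $z=a$, we get $f\in(z)+\fm^2$ because $\partial_y(y^2)=0$. So the point is not special.
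\end{proof}

Consider a step of the chain, with $Q=(\varpi,z)$. Then
\begin{equation}\label{eq_dir}
\text{the order $d$ part of $G$ at $Q$ is the $d$-th power of the direction of $Q$.}
\end{equation}
Indeed, by Lemma \ref{lem_low} all terms of order $d$ are divisible by this power, except possibly those in $d\varpi\wedge dz$ when $(\eps',h)=(1,d)$. In that case $G$ is not a coefficient of $dz$. In particular, $\varpi$ can always serve as the parameter $y'$ when we compute the slope or the thickness at $Q$.

\begin{lemma}\label{lem_two}
Every point of the chain with $\eps=0$ is $2$-thick.
\end{lemma}

\begin{proof}
A counterexample $P$ has $\beta=2$, and $\tin$ is not $2$-thick. The next point $Q$ is not rational, by Lemmas \ref{lem_rat} and \ref{lem_low}. By Lemma \ref{lem_thick}(2), $Q$ is a counterexample too. Apply Lemma \ref{lem_thick}(1) to $Q$ and its successor: the coefficients of the initial form at $Q$ lie in $(z',\varpi^2)^d$. If $h=d$, this makes $Q$ $2$-thick, a contradiction. If $h=d+1$, it puts all coefficients of $F$ in that ideal, so we may take $z'=z$. Then $F_i$ is divisible by $\varpi^{2i-1}$ and has $y$-degree at most $2i$. Hence $F_i=0$ for $i\ge2$, and $F_1$ does not involve $dy$. So $\tin$ is $2$-thick, again a contradiction.
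\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop_clean}]
Define the \emph{level} $\nu\ge1$ of a point of the chain as follows. If $\eps=0$, it is the largest $k$ such that $\theta$ is $2k$-thick for some parameters. If $\eps=1$, it is $\lfloor(\beta+1)/2\rfloor$. In both cases, $m$-thickness of $\tin$ implies $m\le2\nu+1$. Lemma \ref{lem_thick}(2) therefore gives
\[
2e\nu'\le2\nu+1\ \text{ if }\eps'=0,\qquad
e(2\nu'-1)\le e\lfloor\beta'\rfloor\le2\nu+1\ \text{ if }\eps'=1 .
\]
With Lemma \ref{lem_rat}, this shows that the level never increases. Once it is constant, it equals $1$, and every non-rational step leads to a point with $\eps=1$ and $\beta<2$.

Cut the rest of the chain into blocks at the non-rational steps. Let $Y$ be the last point with $\eps=1$ in a block. It has slope less than $2$, and its initial form is $2$-thick by Lemma \ref{lem_thick}(2). A term of $z$-degree $h-j$ in this initial form, with $j\ge1$, has $y$-degree $1+j\beta(Y)\ge2j$. Hence
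\[
\beta(Y)=2-1/j .
\]
Let $P$ be the last point of the block and $Q$ its successor. The slope of $Q$ is realized by some $z'=z-\psi$ with $\deg\psi<2e$.

\emph{Claim. For some $i\ge1$, the part of $F$ of $z'$-degree $h-i$ is nonzero and has $\varpi$-adic order $k\le 3i/2$. If $j=1$, we can achieve $k\le i$.}

The claim gives $\beta(Q)\le k/i$, and in case of equality the initial form at $Q$ is not $2$-thick. So the point $Y$ of the next block has slope less than $k/i\le3/2$, and thus has $j=1$. The point $Y$ of the block after that has slope less than $1$, which is absurd. It remains to prove the claim.

Suppose $P=Y$. By Lemma \ref{lem_thick}(2) we have $\varpi^i\mid F_i$. Comparing degrees gives $e=2$ and $G=z^d$. By \eqref{eq_dir} we may take $\psi=0$, and then $k=i=j$.

Otherwise let $P_1$ be the point after $Y$. It is rational and has $\eps=0$. Apply Lemma \ref{lem_thick}(2) to the step from $Y$ to $P_1$, with $m=2$. For this step it shows that $G=z^d$, that $F_i=0$ for $i>j$, and that $F_1,\dots,F_j$ have $(1,2)$-weight exactly $2h$ when nonzero. Suppose $\beta(P_1)>2$. Then the slope is realized by a parameter $z-cy^2-\cdots$ with $c\ne0$, and the coefficients of the $(1,2)$-initial form generate $(z-cy^2)^d$. So $j\ge d$, and $dz$ does not occur if $h=d$. In the new parameters, $G=z^d$ contributes a term with $y^{2d}\,dy$ of $z$-degree $h-d$. We conclude that
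\[
2\le\beta(P)\le\beta(P_1)\le2+1/d,\qquad\text{and}\quad\beta(P_1)=2\ \text{ if } j<d .
\]

We return to the step from $P$ to $Q$. If $\beta(P)=3$, then $d=1$ and $P=P_1$. Lemma \ref{lem_closed} gives $h=2$, and $\tin$ contains $y^2dy\wedge dz$. The corresponding coefficient of $F$ has degree $2$, which gives $k=i=1$.

So let $\beta(P)<3$. Then $e=2$ by Lemma \ref{lem_thick}(2), and $\deg\psi\le3$. If $\deg\psi=3$, then \eqref{eq_large} gives $i=d$ and $k\le\lfloor3d/2\rfloor$. Otherwise we may take $\psi=0$, and $k\le\lfloor i\beta(P)/2\rfloor$ for some $1\le i\le h$. In both cases $k\le3i/2$, and $k\le i$ if $d=1$.

Finally let $j=1<d$. Then $P=P_1$ has slope $2$, and for a suitable $z$ its initial form has no terms of $z$-degree less than $h-1$. Since $\varpi^i\mid F_i$, we get $F_i=0$ for $i\ge2$, so $z$ divides $G$. By \eqref{eq_dir} we may take $\psi=0$, and then $k=i=1$.
\end{proof}

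\section{Proof of the main result}

\begin{theorem}\label{thm_main}
Let $S$ be a regular integral scheme satisfying one of the following conditions.
\begin{enumerate}
\item[(a)] $S$ has dimension at most $3$ and is of finite type over a field or over a Dedekind domain of characteristic $0$. More generally, $S$ satisfies Assumption \ref{ass}.
\item[(b)] $2$ is invertible on $S$, and every reduced divisor on $S$ has a projective log resolution.
\end{enumerate}
Let $\pi\colon V\to S$ be a morphism of finite type from an integral scheme, with a smooth conic as generic fiber. Then there are a projective birational morphism $\widetilde S\to S$, a standard conic bundle $\widetilde\pi\colon\widetilde V\to\widetilde S$, and a birational map $\widetilde V\dashrightarrow V$ over $S$, such that the discriminant locus of $\widetilde\pi$ is a simple normal crossing divisor.
\end{theorem}

\begin{remark}
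Away from residue characteristic $2$, the model has the local equations found in \cite{Sar,Oes}. Along a wild divisor, $\Delta$ vanishes to order at least $2$ in every model. So only the support of the discriminant can be required to have simple normal crossings. The proof of (b) is essentially Sarkisov's.
\end{remark}

We use three known theorems. The first two concern a regular excellent scheme of dimension at most $3$.
\begin{itemize}
\item A reduced divisor has a projective log resolution that is an isomorphism where the divisor already has simple normal crossings. This is embedded resolution with boundary \cite{CJS}, applied to one component at a time.
\item A nonzero ideal becomes invertible after blow-ups in regular centers lying over the locus where it is not invertible \cite[\S4]{CP1}, \cite[\S4]{CP2}.
\item Removing a closed subset of codimension at least $2$ from a regular scheme does not change $H^2(-,\mathbb G_m)$ \cite{Ces}.
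\end{itemize}

\begin{proof}
Let $q$ define the generic fiber. Steps 1--4 concern case (a).

\emph{Step 1. There is a clean orbifold.} Take the square root stack of a log resolution of $Z$, and apply Proposition \ref{prop_clean}.

\smallskip
\emph{Step 2. We may suppose that the clean orbifold is the square root stack of a regular scheme $X$ along a simple normal crossing divisor.}

At a point $P$, let $N_P\supset\bZ^n$ be the lattice dual to the exponents of the monomials whose degree is that of a unit. Its nonnegative elements are the weights that are integral on $K^\times$. The \emph{multiplicity} of $P$ is the index in $N_P$ of the span of the primitive vectors on the coordinate rays. On an ordinary ray the primitive vector is the unit vector, since stabilizers are trivial outside $D$. If the multiplicity is $1$, the maximal ideal of $\cO_{X,P}$ is generated by unit multiples of powers $p_i^{n_i}$, with $n_i=1$ for ordinary $p_i$. Then $X$ is regular at $P$, and $\cX$ is an iterated root stack of even orders there.

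Otherwise choose a point of multiplicity greater than $1$ and of least codimension. Choose a nonzero lattice point $w$ in the half-open parallelepiped of the primitive vectors. All its coordinates are positive, and the ordinary ones are less than $1$. If there are two ordinary parameters, we may arrange $w(y)+w(z)\le1$, by replacing $w$ with the sum of the primitive vectors minus $w$.

Elements of equal degree have weights congruent modulo $\bZ$. So the valuation $w$ does not depend on the choice of parameters. Its center is a point, a double curve of $D$, or a curve which is a component of the fixed locus of a subgroup of $T$. In each case the center is cut out by parameters at all of its points. Thus we can blow up with an even multiple of $w$.

Let $P$ be a wild point of the center, and let $v$ be the multidegree of a term of order $0$ of $\theta_P$. The degrees of $\theta_P$ and $\Delta$ agree, and $\delta(w)\in\bZ$. Hence
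\begin{equation}\label{eq_cong}
\gamma(w)\equiv\langle v,w\rangle \pmod{\bZ},\qquad 0\le\gamma(w)\le\langle v,w\rangle\le1 .
\end{equation}
So $\gamma(w)=\langle v,w\rangle$, unless $\gamma(w)=0$ and $\langle v,w\rangle=1$. In that case $w$ is interior, so $\gamma$ vanishes identically, and \eqref{eq_slope} allows us to take $v=0$. By Lemma \ref{lem_blowup}, the blow-up is clean.

Stratify $\cX$ by stabilizers and boundary components. The center is a union of strata. The blow-up is locally a stellar subdivision, and it replaces each of these strata by finitely many strata of smaller multiplicity (see \cite[\S2.6]{Ful}). So the process ends. Finally, replace the roots by square roots. On the standard charts this does not change the strata, and minimal lattices pull back to minimal lattices. So cleanness is preserved.

\smallskip
\emph{Step 3. We may suppose, in addition, that a lattice $\cE$ is locally free at all wild points.}

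The points where $\cE$ is not free have codimension $3$ and are finite in number. Let $P$ be such a wild point, and let $w$ be the order valuation of $\cO_{X,P}$. We want to blow up $P$ in $X$, which on $\cX$ is the weighted blow-up with weight $2w$. By the argument of \eqref{eq_cong}, this preserves cleanness unless the only term of order $0$ in $\theta_P$ is a multiple of $dy\wedge dz$.

In that case, give the parameters of $\cO_{X,P}$ the weights $(1,t,t)$. By \eqref{eq_pl} and \eqref{eq_slope} we have $\gamma=2t$ for small $t$. Let $t_0$ be the largest $t$ for which this holds. If $t_0\ge1$, Lemma \ref{lem_blowup} applies to $w$. Suppose $t_0<1$. If the weight $(1,t_0,t_0)$ were wild, the lower terms in \eqref{eq_F} would have $(y,z)$-degree $0$, since the weight of their $x$-part is a positive integer. This contradicts \eqref{eq_pl} at the origin. So $\delta=0$ at $t_0$, which forces $t_0=1/2$. We then blow up with weights $(2,1,1)$ instead. The exceptional divisor is tame, and the new coarse space has a single singular point. That point is not wild, and we remove it by Step 2.

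In all cases we extend $\cE$ by minimal lattices along the new divisors. We show that repeating this operation terminates. For a component $D_i$ through $P$, let $\ell_{D_i}(P)$ be the colength at $P$ of $\cE|_{D_i}$ in its reflexive hull, divided by the order of the stabilizer of $P$. It is positive exactly when $\cE$ is not free at $P$. We claim that for wild $D_1\ni P$ and every closed point $Q\in E$,
\begin{equation}\label{eq_len}
\ell_{D_1}(P)\ge[k(Q):k(P)]\bigl(\ell_{D_1'}(Q)+\ell_E(Q)\bigr).
\end{equation}
Here $\ell_{D_1'}(Q)=0$ if $Q\notin D_1'$.

Work on the whole scheme \eqref{eq_rees}, with its additional $\bZ$-grading in which $s$ has degree $-1$. Let $M$ be the reflexive module given by the new lattice. Let $M_1$ and $M_s$ be the reflexive hulls of $M/p_1M$ and $M/sM$, and let $C_1$ and $C_s$ be the corresponding cokernels.

The module $M_1$ is free. Indeed, $m\mapsto(q(m),dq(m))$ defines a linear map from its Frobenius pull-back to $\cO\oplus\Omega^1$. The third exterior power of this map has the Jacobian form as a component, so it is decomposable and nowhere zero. It defines a subbundle of rank $3$, which agrees with the Frobenius pull-back outside codimension $2$, hence everywhere. Now use that Frobenius is faithfully flat.

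The Jacobian form of $M_1/sM_1$ is also nowhere zero. So this free module contains every lattice of the same quasilinear space on which $q$ is integral. In particular it contains $M_s/p_1M_s$. In very negative degrees, the length of $C_1$ is the colength $\ell$ of $\cE|_{D_1}$ at $P$. The snake lemma for multiplication by $s$ now gives
\begin{align*}
\ell-\len(C_1)_{n+1}
&=\len(M_1/sM_1)_{\le n}-\len(M/(s,p_1)M)_{\le n}\\
&\ge\len(M_s/p_1M_s)_{\le n}-\len(M/(s,p_1)M)_{\le n}\ \ge\ \len(C_s)_n .
\end{align*}
Average over large $n$. A point $Q$ contributes its colength, times $[k(Q):k(P)]$, times the order of the stabilizer of $P$ divided by that of $Q$. This proves \eqref{eq_len}.

Suppose there is an infinite sequence $P_0,P_1,\dots$ of wild points at which the lattice is not free, each lying over the previous one. The maximum of $\ell_{D_i}(P_n)$ over the wild components lies in $\frac18\bZ$. By \eqref{eq_len} it does not increase. It drops if the residue field grows, or if $P_{n+1}$ lies on the strict transform of a wild component. After renumbering, then, the residue field is constant, and the only wild component through $P_n$ is the latest exceptional divisor. We may also suppose that the same tame components pass through all $P_n$. So the completion of $\cO_{X,P_0}$ has parameters $x,y,z$, including the boundary equations, such that $x,y/x^n,z/x^n$ are parameters at $P_n$.

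Pass to the chart of the root stack over this completion, adjoin a further root $\tilde x=u\sigma^2$, and localize. These faithfully flat extensions preserve minimality along the exceptional divisors and do not affect freeness. We obtain regular local rings $R_n$ with parameters $\sigma,\tilde y/\sigma^{an},\tilde z/\sigma^{bn}$, where $a,b>0$. Put $\mathfrak p=(\tilde y,\tilde z)\subset R_0$. Over $R_0[1/\sigma]$ the lattice is locally free with invertible discriminant. By Lemma \ref{lem_min}, its fiber at $\mathfrak p$ has a minimal lattice over $R_0/\mathfrak p$. Lift a basis of that lattice to $\cE[1/\sigma]$.

The coefficients of $q$ in the lifted basis lie in $R_0+\mathfrak pR_0[1/\sigma]$. For large $n$ they therefore lie in $R_0+\sigma R_n$, and the discriminant is a unit of $R_n$ times a power of $\sigma$. So the basis spans $\cE$ outside $\sigma=0$, and spans a minimal lattice along $\sigma=0$. This divisor is wild, so its minimal lattice is unique. Hence $\cE$ is free at $P_n$, a contradiction.

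\smallskip
\emph{Step 4. We may suppose that $\cE$ is locally free everywhere.}

Let $P$ be a remaining point where $\cE$ is not free. It is not wild, so the even Clifford algebra is Azumaya on a punctured neighborhood. By purity, it is \'etale locally on $B$ of the form $\End(\cF)$, with $\cF$ reflexive of rank $2$ and unique up to a line bundle. The image of $\bigwedge^2\cF\otimes(\det\cF)^{-1}$ in $\cO$ descends to an ideal $I$ on $\cX$, cosupported at $P$. The squares of homogeneous generators of $I$ are unit multiples of functions on $X$. Make the ideal of these functions invertible and restore simple normal crossings, by blow-ups over $P$.

The new square root stack maps to $\cX$, and $I$ is invertible on it by normality. By Cramer's rule, the pull-back $\cF'$ of $\cF$ modulo torsion is locally free. The algebras $\End(\cF')$ descend to an Azumaya algebra. Its trace zero part, twisted by $\det\cE$, is a locally free extension of $\cE$ with invertible discriminant. Nothing has changed near the wild locus.

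\smallskip
\emph{Step 5. Descent to $X$.}

Near $P\in X$, a homogeneous basis of $\cE$ can be written as $e_i/\sqrt{\mu_i}$. Here $e_i\in W$, and $\mu_i$ is a monomial in the boundary equations on $X$. Let $x_*$ be the product of the equations of the wild components through $P$. Then
\begin{equation}\label{eq_normal}
a_i=\mu_if_i,\qquad f_i\in\cO_{X,P},\qquad b_{ij}^2\in x_*\mu_i\mu_j\,\cO_{X,P}.
\end{equation}
In case (b) we reach this situation at once, with no wild points. We diagonalize $q$ and take a log resolution of the zeros and poles of its coefficients. From here on we treat both cases together.

At a wild point, we change the basis so that the vectors with $f_i(P)\ne0$ span an anisotropic subspace of the reduction. Cleanness and \eqref{eq_theta} then show that at most two $f_i$ vanish at $P$, and that these are distinct ordinary parameters. Give each of them, and each boundary parameter, a \emph{label} in $(\bZ/2)^3/(1,1,1)$. The label of $f_i$ is the $i$-th basis vector. The label of a boundary parameter is the vector of its exponents in $\mu_0,\mu_1,\mu_2$.

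We first remove the loci where two parameters with the same nonzero label vanish. If both are boundary parameters, such a locus is a component of the intersection of two boundary divisors. Otherwise it is given by $x=f_i=0$, with $x$ a boundary parameter. Along $x=0$, the lattice is the orthogonal sum of two eigenbundles of ranks $2$ and $1$, and $f_i$ is the value of $q$ on the second. So the locus is globally defined, and it is regular. The component $x=0$ is wild, since otherwise $q$ would be smooth at the generic point of the locus.

Blow up a component of one of these loci, with exceptional equation $t$. Pull back the $\mu_i$, and multiply $\mu_i$ by $t$ if $f_i$ is among the equations of the center. If only boundary parameters are involved, the new lattice is the pull-back of $\cE$. Otherwise it is integral by \eqref{eq_normal}, because $t$ divides $x_*$. Its discriminant shows that $\gamma(w)\ge\langle v,w\rangle$, where $v$ comes from a term of order $0$ containing the differentials of the vanishing $f_i$. By Lemmas \ref{lem_min} and \ref{lem_blowup}, the lattice is minimal along $t=0$ and the blow-up is clean. The reduction along $t=0$ specializes to an anisotropic form on the intersection with a wild component. So the minimal lattice is unique, and the local constructions agree. The exceptional divisor has label $0$, so the number of loci under consideration drops.

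Rescale $q$, the $e_i$ and the $\mu_i$ by boundary monomials so that $\mu_0\mu_1\mu_2$ is squarefree. This preserves \eqref{eq_normal}. In codimension $1$, the lattice spanned by the $e_i$ is determined by $\cE$ up to homothety. So the local equations $q=0$ glue to a divisor $\widetilde V$ in a $\mathbb P^2$-bundle over $X$.

The equation vanishes identically exactly where three parameters with distinct nonzero labels vanish. Blow up these disjoint loci by the same rule. Integrality needs a further check only for a center $x=f_1=f_2=0$. There $\mu_1=\mu_2=1$, and $b_{12}^2\in(x)$ implies $b_{12}^2\in(x^2)\subset(t^2)$. The exceptional divisor again has label $0$. Afterwards at most two parameters at any point have nonzero labels, and these labels are distinct. In particular, $\widetilde V\to X$ is a conic bundle.

\smallskip
We check that $\widetilde V$ is regular over each $P\in X$. It is regular wherever the fiber is regular. There are three cases, according to the number of nonzero labels at $P$.
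\begin{itemize}
\item With none, the fiber is smooth or an anisotropic quasilinear conic. The latter is regular because its Jacobian form is nonzero.
\item With one, say at the index $2$, the fiber is given by a binary form in $U_0,U_1$ which is nondegenerate or anisotropic. It is regular except at $(0:0:1)$. There $q$ is congruent to the parameter $a_2$ modulo the square of the maximal ideal.
\item With two, say at the indices $1$ and $2$, the fiber is $U_0^2=0$. At any of its points, $q$ is congruent to $a_1U_1^2+b_{12}U_1U_2+a_2U_2^2$ modulo the square of the maximal ideal. This class is nonzero, since $a_1,a_2$ are distinct parameters and $b_{12}$ is divisible by a boundary parameter.
\end{itemize}

Finally, the fiber over a point of codimension $1$ is integral, unless it lies on a tame component $D_j$ with nonzero label along which the binary form splits. Such a $D_j$ meets no wild component, since the reduction is anisotropic at the generic points of such an intersection. It meets no other component with nonzero label, since the binary form would be Eisenstein there. So the binary form is nondegenerate and split along all of $D_j$, and we can choose one of its two factors globally.

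Locally $q=U_0U_1+x_j\,r(U_0,U_1,U_2)$, with $r(0,0,1)$ a unit. Substituting $x_jU_0$ for $U_0$ and dividing by $x_j$ is an elementary transformation which makes the fibers over $D_j$ smooth. After doing this for all such $D_j$, the conic bundle is standard. Its discriminant is locally a unit times a boundary monomial, so its discriminant locus has simple normal crossings. We take $\widetilde S=X$.
\end{proof}

\end{document}
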